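# The price of confidence and adaptation under covariate shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which performance guarantees a single estimator can meet in nonparametric regression under covariate shift. We answer this question up to universal constants, for an arbitrary source-target pair and arbitrary bounded convex function classes. A family of guarantees with summable error probabilities can be met if and only if each class can be estimated with probability 3/4 and no pair of functions rules the family out. As consequences, we obtain a formula for every minimax quantile, a formula for the optimal adaptive rate over every chain of symmetric convex classes, and a characterization of the attainable function-dependent risk bounds with convex sublevel sets. The same results hold in the Gaussian sequence model for every seminorm. The proof uses reverse hypercontractivity to turn an arbitrary estimator into a short list that rarely misses the truth.

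## 1 Introduction

Under covariate shift, a statistician observes $n_P$ labelled examples with covariates from a source distribution $P$, and $n_Q$ with covariates from a target distribution $Q$. The regression function $f$ is common to both samples, and error is measured in $L^2(Q)$. Pathak, Ma and Wainwright [16] bounded the risk of the Nadaraya-Watson estimator through the similarity measure
$$\rho_h(P,Q)=\int \frac{dQ(x)}{P(\mathsf B(x,h))},$$
and showed that the bound is minimax optimal over families of pairs defined by $\rho_h$. They closed by asking what happens outside this worst-case framework, for a given pair $(P,Q)$ and a given regression function.

For a fixed pair, the minimax risk over one class is only a first answer. We would like an estimator that does better on simpler functions without being told the class, and that fails only rarely. Two extreme cases are classical, and they disagree. When $Q=P$, adaptation to unknown smoothness is free. When $Q$ is a point mass, it costs a logarithmic factor [11]. General covariate shift lies between these cases. Adaptive procedures for it typically lose logarithmic factors, and no general criterion has been available to say when the loss is necessary.

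This paper gives such a criterion. Write $n=n_P+n_Q$ and $\mu=(n_PP+n_QQ)/n$, and let $\sigma$ be the noise level. For two function classes and $t\ge0$, define the *modulus*
$$\omega(\mathcal F,\mathcal G;t):=\sup\Big\{\|f-g\|_Q \;:\; f\in\mathcal F,\ g\in\mathcal G,\ \ n\|f-g\|_\mu^2\le\sigma^2t\Big\}.\tag{1}$$
It concerns only two functions at a time, and it is often far smaller than the minimax error. We show that it nevertheless accounts for the entire cost of confidence and adaptation.

### 1.1 Our contributions and related work

**Our contributions.** Let $\varepsilon(\mathcal F)$ be the smallest $L^2(Q)$ error achievable over $\mathcal F$ with probability $3/4$. The constants in (i)–(iii) are universal.

(i) We characterize the summable families of error guarantees that one estimator can meet, in terms of $\varepsilon$ and $\omega$ alone (Theorems 1 and 2). We do the same for bounds $\mathbf E\|\hat f-f\|_Q^2\lesssim\psi(f)^2$, where $\psi$ has convex sublevel sets.

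(ii) For a convex class, the best error achievable with probability $1-\delta$ is of order
$$\varepsilon(\mathcal F)+\omega\big(\mathcal F,\mathcal F;\log(1/\delta)\big).$$

(iii) For symmetric convex classes $\mathcal F_0\subset\mathcal F_1\subset\cdots\subset\mathcal F_J$, the optimal adaptive rate on $\mathcal F_j$ is
$$\varepsilon(\mathcal F_j)+\omega\Big(\{0\},\mathcal F_j;\log\frac{e\,\varepsilon(\mathcal F_j)}{\varepsilon(\mathcal F_0)}\Big).$$

(iv) For Hölder classes, adaptation is free under a transfer exponent, but costs a logarithm over the $\alpha$-families of [16]. Pairs with the same $\rho_h$ can have any intermediate cost.

**Related work.** Rates under covariate shift were obtained in [10, 16], and refined through local bandwidths in [17, 21]. The adaptive rates of [10] carry logarithmic factors, as do the rates of [17, 21]. Wang [20] studies model selection for kernel ridge regression under covariate shift.

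The modulus (1) goes back to Donoho and Liu [6]. Its two-class form is due to Cai and Low [5], and related moduli were used for transfer learning in [8]. Lepski [11, 12] discovered the price of adaptation and gave general sufficient conditions for paying it or avoiding it. Brown and Low [4] isolated the two-point obstruction, and our lower bounds are versions of their argument. Our contribution is the converse: *there is no other obstruction*.

Sharp general converses were known in two situations. Cai and Low [5] treat a single linear functional, which corresponds to a point mass $Q$. Birgé [2] treats losses that agree with the information metric, which corresponds to $Q=P$. For general seminorms, the closest work is that of Juditsky and Nemirovski [9]. They aggregate estimators over finitely many convex sets using pairwise tests, with guarantees that are optimal up to logarithmic factors. Those factors are what we determine. Minimax quantiles have been computed model by model, for instance in [13, 14].

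Selecting among candidates by tests between convex sets is an established method [2, 7, 9]. The step that we believe to be new is the construction of the candidates. It rests on reverse hypercontractivity [3, 15], and is analogous to the passage from codes to list codes in information theory [1].

### 1.2 Notation

Covariates take values in a measurable space $\mathcal X$, and $L^2(Q)$ is assumed separable. We write $\|\cdot\|_\nu$ and $\langle\cdot,\cdot\rangle_\nu$ for the norm and inner product of $L^2(\nu)$. In a metric space, $\mathsf B(x,h)$ is the closed ball of radius $h$ about $x$. The letters $c,C$ denote positive universal constants, and logarithms are natural.

Section 2 states the main results. Section 3 relates the modulus to earlier measures of covariate shift. Section 4 contains the proofs, and Section 5 discusses what remains open.

## 2 What one estimator can achieve under covariate shift

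### 2.1 Observation model and assumptions

We observe independent pairs $(X_i,Y_i)$, $i=1,\dots,n$, with $Y_i=f(X_i)+\xi_i$.

**Assumption 1 (Covariate shift).** The first $n_P$ covariates have law $P$, and the other $n_Q$ have law $Q$. The conditional law of $Y_i$ given $X_i$ does not depend on $i$.

**Assumption 2 (Noise).** For all $x$ and all real $\lambda$, we have $\mathbf E[e^{\lambda\xi_i}\mid X_i=x]\le e^{\lambda^2\sigma^2/2}$.

**Assumption 3 (Function classes).** Each class is *admissible*: it is a convex set of measurable functions, it contains $0$, and its members satisfy $\|f\|_\infty\le\sigma$.

We make no assumption relating $P$ to $Q$. The bound on $\|f\|_\infty$ plays the role of the condition $\sigma\ge L$ in [16]. The noise law is unknown and may depend on $x$. Every guarantee below is required for all noise laws satisfying Assumption 2. Estimators take values in $L^2(Q)$, may be randomized, and may depend on $P$, $Q$ and $\sigma$.

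The *minimax quantile* of a class is
$$\varepsilon_\delta(\mathcal F):=\inf\Big\{r:\ \text{some }\hat f\text{ satisfies }\mathbf P_f\big(\|\hat f-f\|_Q>r\big)\le\delta\text{ for all }f\in\mathcal F\Big\},$$
and $\varepsilon(\mathcal F):=\varepsilon_{1/4}(\mathcal F)$.

Shrinking both functions in (1) toward $0$ shows that admissible classes satisfy
$$\omega(\mathcal F,\mathcal G;\lambda t)\le\sqrt\lambda\;\omega(\mathcal F,\mathcal G;t)\qquad\text{for all }\lambda\ge1.\tag{2}$$

### 2.2 Achievable performance via list decoding

We consider two kinds of demands on an estimator.

A *specification* is a countable family of triples $(\mathcal F_j,r_j,\delta_j)$ such that each $\mathcal F_j$ is admissible, $\inf_jr_j>0$, $\delta_j\in(0,1/4]$ and $\sum_j\delta_j\le1$. It asks for error at most $r_j$ with probability $1-\delta_j$ whenever $f\in\mathcal F_j$. The classes need not be nested, symmetric or distinct. Its *difficulty* is
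$$\Lambda:=\max\Bigg\{\sup_j\frac{\varepsilon(\mathcal F_j)}{r_j},\ \ \sup_{i,j}\frac{\omega\big(\mathcal F_i,\mathcal F_j;\log\frac1{\delta_i\wedge\delta_j}\big)}{r_i+r_j}\Bigg\}.$$

A *risk profile* is a real function $\psi$ on a class $\mathcal F$ such that $\psi(f)\ge\psi(0)>0$ and every sublevel set $\mathcal F(s)=\{f:\psi(f)\le s\}$, $s\ge\psi(0)$, is admissible. It asks for mean-squared error at most $\psi(f)^2$ at each $f$. Its difficulty is
$$\Lambda(\psi):=\max\Bigg\{\sup_{s\ge\psi(0)}\frac{\varepsilon(\mathcal F(s))}{s},\ \ \sup_{u\ge s\ge\psi(0)}\frac{\omega\big(\mathcal F(s),\mathcal F(u);\log\frac{eu}{s}\big)}{u}\Bigg\}.$$

**Theorem 1.** *Suppose that Assumptions 1–3 hold. There is a universal constant $C$ with the following properties.*

*(a) For every specification with $\Lambda<\infty$, there is an estimator such that*
$$\mathbf P_f\big(\|\hat f-f\|_Q>C\Lambda r_j\big)\le\delta_j\qquad\text{for all }j\text{ and all }f\in\mathcal F_j.$$

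*(b) For every risk profile with $\Lambda(\psi)<\infty$, there is an estimator such that*
$$\mathbf E_f\|\hat f-f\|_Q^2\le C^2\Lambda(\psi)^2\,\psi(f)^2\qquad\text{for all }f\in\mathcal F.$$

See Sections 4.1 and 4.2 for the proof.

The theorem assumes nothing about the estimators that achieve $\varepsilon(\mathcal F_j)$. They may be nonlinear and unstable, and may fail arbitrarily badly one time in four. The usual remedy is to run such an estimator on $\log(1/\delta)$ disjoint blocks, which divides the sample size by $\log(1/\delta)$. We instead run it on $\mathrm{poly}(1/\delta)$ heavily perturbed copies of the *same* data. With probability $1-\delta$, one of the outputs is accurate, and pairwise tests then find a comparably accurate one.

### 2.3 Matching lower bounds

**Theorem 2.** *Suppose that Assumptions 1–3 hold, and let $A>0$.*

*(a) If some estimator satisfies $\mathbf P_f(\|\hat f-f\|_Q>Ar_j)\le\delta_j$ for all $j$ and all $f\in\mathcal F_j$, then $\Lambda\le\sqrt2\,A$.*

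*(b) If some estimator satisfies $\mathbf E_f\|\hat f-f\|_Q^2\le A^2\psi(f)^2$ for all $f\in\mathcal F$, then $\Lambda(\psi)\le5A$.*

See Section 4.3 for the proof. Together, the two theorems say that the difficulty equals, up to universal constants, the smallest factor by which the demand must be relaxed before it can be met.

### 2.4 Consequences for confidence and adaptation

**Corollary 1 (Price of confidence).** *For every admissible class and every $\delta\in(0,1/4]$,*
$$c\,\varepsilon_\delta(\mathcal F)\le\varepsilon(\mathcal F)+\omega\big(\mathcal F,\mathcal F;\log(1/\delta)\big)\le C\,\varepsilon_\delta(\mathcal F).$$
*One estimator attains this order for all $\delta$ simultaneously. The minimax mean-squared error is of order $\varepsilon(\mathcal F)^2$.*

**Corollary 2 (Price of adaptation).** *Let $\mathcal F_0\subset\dots\subset\mathcal F_J$ be admissible classes with $\mathcal F_j=-\mathcal F_j$. Write $\varepsilon_j=\varepsilon(\mathcal F_j)$, suppose that $\varepsilon_0>0$, and set*
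$$r_j:=\varepsilon_j+\omega\big(\{0\},\mathcal F_j;\log(e\varepsilon_j/\varepsilon_0)\big).$$

*(a) One estimator has mean-squared error at most $Cr_j^2$ on $\mathcal F_j$ for every $j$. Moreover, $r_0\le4\varepsilon_0$.*

*(b) Suppose that an estimator has mean-squared error at most $A^2\varepsilon_0^2$ at $f=0$, where $A\ge1$. Then its maximal mean-squared error on $\mathcal F_j$ is at least $r_j^2/(100A^2)$ for every $j$.*

See Section 4.4 for the proofs. The constants do not depend on $J$. Adaptation is therefore free exactly when the second term in $r_j$ is of order at most $\varepsilon_j$ for all $j$.

These results are not specific to regression. Consider the model $Y\sim\mathsf N(\theta,\sigma^2I_d)$, with loss given by an arbitrary seminorm on $\mathbf R^d$. Call a set admissible if it is convex and contains $0$. Define $\omega$ by (1), with the seminorm in place of $\|\cdot\|_Q$ and the constraint $\|\theta-\theta'\|_2^2\le\sigma^2t$.

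**Theorem 3.** *Theorems 1 and 2 hold in this Gaussian model, with constants independent of $d$ and of the seminorm. So do Corollaries 1 and 2, for classes with $\varepsilon(\mathcal F)<\infty$.*

See Section 4.5 for the proof. This covers fixed-design regression and linear inverse problems.

Some summability condition on the $\delta_j$ is needed. Take the $d$ coordinate axes as classes, with Euclidean loss, $r_j=\sigma$ and $\delta_j=1/4$. Then $\Lambda$ is bounded, whereas Fano's inequality forces an error of order $\sigma\sqrt{\log d}$.

## 3 Properties of the modulus

In this section, $\mathcal X$ is a separable metric space with metric $d$.

### 3.1 Controlling the modulus via ball probabilities

Write $\rho_h=\rho_h(\mu,Q)$, and define a local version of the similarity measure by
$$\rho_h^{\rm loc}:=\sup_{y\in\mathcal X}\int_{\mathsf B(y,h)}\frac{dQ(x)}{\mu(\mathsf B(x,h))}\ \le\ \rho_h.$$
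Let $\mathrm{osc}_f(h)=\sup\{|f(x)-f(x')|:d(x,x')\le h\}$, and consider the admissible class
$$\mathcal G_{h,b}=\{f:\|f\|_\infty\le\sigma,\ \mathrm{osc}_f(h)\le b\}.$$

**Proposition 1.** *If $\rho_h<\infty$, then*
$$\varepsilon(\mathcal G_{h,b})^2\le4b^2+\frac{20\sigma^2\rho_h}n\qquad\text{and}\qquad\omega(\mathcal G_{h,b},\mathcal G_{h,b};t)^2\le8b^2+\frac{2\sigma^2t\,\rho^{\rm loc}_h}n.$$

The first bound is that of [16]. The second shows that confidence is paid for at the smaller rate $\rho_h^{\rm loc}$.

**Corollary 3.** *For every finite set $H$ of bandwidths, there is an estimator such that every measurable $f$ with $\|f\|_\infty\le\sigma$ satisfies*
$$\mathbf E_f\|\hat f-f\|_Q^2\le C\min_{h\in H}\big\{\mathrm{osc}_f(h)^2+v(h)\big\},\qquad v(h):=\frac{\sigma^2}n\Big(\rho_h+\rho_h^{\rm loc}\log(e\rho_h)\Big).$$

See Section 4.6 for both proofs.

### 3.2 Comparison to previous notions of distribution mismatch

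**Example 1 (Bounded likelihood ratio).** If $Q\le b\mu$, then $\omega(\mathcal F,\mathcal G;t)^2\le b\sigma^2t/n$. For a profile with $\psi(0)^2\ge b\sigma^2/n$, the second term in $\Lambda(\psi)$ is then at most $1$. Adaptation is thus free above the parametric rate, for every chain of admissible classes.

For the remaining examples, take $\mathcal X=[0,1]$ and $\sigma=1$. Let $\mathcal H_\beta$, $\beta\in(0,1]$, be the class of functions with $f(0)=0$ and $|f(x)-f(x')|\le|x-x'|^\beta$. We apply Corollary 3 with the dyadic bandwidths in $[1/(2n),1]$. We take $n$ large, and allow constants to depend on the fixed parameters of each example.

**Example 2 (Transfer exponents).** Suppose, as in [10], that $P(\mathsf B(x,h))\ge Kh^\gamma Q(\mathsf B(x,h))$ for all $x$ in the support of $Q$ and all $h\le1$, where $K\le1$. An interval of length $h$ contributes at most $1$ to $\int dQ(x)/Q(\mathsf B(x,h))$. With $N_h=n_PKh^\gamma+n_Q$, this gives
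$$\rho_h\le\frac{2n}{hN_h}\le\frac{2}{Kh^{\gamma+1}},\qquad\rho_h^{\rm loc}\le\frac{2n}{N_h}.$$
Since $h\log(e/h)$ is bounded, $v(h)\lesssim1/(hN_h)$. One estimator therefore has risk of order at most
$$\Big(n_P^{\frac{2\beta+1}{2\beta+\gamma+1}}+n_Q\Big)^{-\frac{2\beta}{2\beta+1}}$$
on $\mathcal H_\beta$ for all $\beta$ at once. This is the rate obtained in [16] for known $\beta$, with no logarithmic loss.

**Example 3 ($\alpha$-families).** Let $n_Q=0$, and suppose that $\rho_h\lesssim h^{-\alpha}$ with $\alpha\ge1$. Corollary 3 gives the adaptive rate $(\log n/n)^{2\beta/(2\beta+\alpha)}$.

The logarithm cannot be removed. Let $Q$ be the point mass at $1$, and let $P$ have density $\alpha(1-x)^{\alpha-1}$, so that $\rho_h=h^{-\alpha}$. The functions $(x-1+h)_+^\beta$ show that
$$\omega(\{0\},\mathcal H_\beta;t)^2\ge(t/n)^{2\beta/(2\beta+\alpha)}\qquad\text{for }t\le n.$$
Proposition 1 and Corollary 1 then give $\varepsilon(\mathcal H_\beta)^2\asymp n^{-2\beta/(2\beta+\alpha)}$. Now apply Corollary 2(b) to $\mathcal H_1\subset\mathcal H_\beta$ with $\beta<1$. Every estimator that is rate optimal on $\mathcal H_1$ pays the logarithm on $\mathcal H_\beta$.

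It was observed in [16] that transfer exponent $\gamma$ and the $\alpha$-family with $\alpha=\gamma+1$ have the same worst-case rate. Examples 2 and 3 show that their adaptive rates differ.

**Example 4 (Intermediate prices).** Let $n_Q=0$ and let $P$ be uniform. Let $Q$ be uniform on the points $z_j=(2j-1)/(2m)$, $j=1,\dots,m$, where $m\le n^{1/4}$. For $h<1/(2m)$ we have $\rho_h=1/(2h)$ and $\rho_h^{\rm loc}=1/(2mh)$. Corollary 3 gives the adaptive rate
$$\Big(\frac{1+(\log n)/m}{n}\Big)^{\frac{2\beta}{2\beta+1}}.\tag{3}$$

For the converse, consider the functions $(h^\beta-\mathrm{dist}(x,Z)^\beta)_+\in\mathcal H_\beta$, where $Z\subset\{z_1,\dots,z_m\}$. With $h=n^{-1/(2\beta+1)}$, Assouad's lemma [18, Chapter 2] gives a minimax risk of order at least $n^{-2\beta/(2\beta+1)}$. Hence $\varepsilon(\mathcal H_\beta)^2\asymp n^{-2\beta/(2\beta+1)}$ for every $m$. Taking all $m$ points in $Z$ and $h^{2\beta+1}=t/(2mn)$ gives
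$$\omega(\{0\},\mathcal H_\beta;t)^2\ge\big(t/(2mn)\big)^{2\beta/(2\beta+1)}\qquad\text{for }t\le\log n.$$
By Corollary 2(b), the rate (3) is optimal for $\beta<1$ among estimators that are rate optimal on $\mathcal H_1$.

These pairs have the same similarity measure at the relevant scales and the same minimax rate. Yet the price of adaptation falls from a full logarithm at $m=1$ to a constant at $m\ge\log n$.

## 4 Proofs

Both parts of Theorem 1 follow from one proposition.

**Proposition 2.** *Let $(\mathcal F_j,r_j,\delta_j)$ be a countable family with each $\mathcal F_j$ admissible, $\inf_jr_j>0$ and $\delta_j\in(0,1/4]$. Let $t_{ij}=t_{ji}\ge0$, and suppose that*
$$\varepsilon(\mathcal F_j)\le r_j\qquad\text{and}\qquad\omega(\mathcal F_i,\mathcal F_j;t_{ij})\le r_i+r_j\qquad\text{for all }i,j.$$
*Then there is an estimator such that, for a universal constant $C_0$, all $i$ and all $f\in\mathcal F_i$,*
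$$\mathbf P_f\big(\|\hat f-f\|_Q>C_0r_i\big)\le\frac{\delta_i}2+\sum_j\delta_j^{-7}e^{-t_{ij}}.$$

### 4.1 Proof of Proposition 2

Split the data in two. The *first half* consists of $\lfloor n_P/2\rfloor$ source observations and $\lfloor n_Q/2\rfloor$ target observations. The *second half* consists of the rest. Fix a countable dense set $D\subset L^2(Q)$. We use one lemma for each half.

**Lemma 1 (List decoding).** *There is a universal constant $C_1$ with the following property. Let $\mathcal F$ be admissible, let $r>0$ satisfy $\varepsilon(\mathcal F)\le r$, and let $\delta\in(0,1/4]$. From the first half of the data, one can construct a random list of at most $\delta^{-7}$ elements of $D$ such that, for every $f\in\mathcal F$, with probability at least $1-\delta/2$ some element is within $C_1r$ of $f$ in $L^2(Q)$.*

**Lemma 2 (Testing convex sets).** *Let $\mathcal A,\mathcal A'$ be nonempty convex sets of functions bounded by $\sigma$. Suppose that $n\|f-g\|_\mu^2\ge\sigma^2t$ for all $f\in\mathcal A$ and $g\in\mathcal A'$. Then there is a test between them, based on the second half of the data, whose error probabilities are at most $e^{-t/160}$.*

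We prove the lemmas at the end of this section.

**Candidates.** Set $R_j=\max\{C_1,13\}\,r_j$. Since $13^2\ge160$, inequality (2) gives
$$\omega(\mathcal F_i,\mathcal F_j;160\,t_{ij})\le R_i+R_j.\tag{4}$$
For each $j$, apply Lemma 1 to $(\mathcal F_j,r_j,\delta_j)$. A *candidate* is a pair $(j,g)$, where $g$ belongs to the $j$th list and the convex set
$$\mathcal A(j,g)=\{f\in\mathcal F_j:\|f-g\|_Q\le R_j\}$$
is nonempty.

**Selection.** Say that candidates $(i,g)$ and $(j,g')$ *conflict* if $\|g-g'\|_Q>2(R_i+R_j)$. In that case, any $f\in\mathcal A(i,g)$ and $f'\in\mathcal A(j,g')$ satisfy $\|f-f'\|_Q>R_i+R_j$. By (4), they also satisfy $n\|f-f'\|_\mu^2>160\sigma^2t_{ij}$. Lemma 2 therefore provides a test between the two sets with error probabilities at most $e^{-t_{ij}}$.

Run one such test for each conflicting pair. Call a candidate a *survivor* if it wins every test in which it takes part. Two survivors cannot conflict. Among the survivors, choose a pair $(\hat\jmath,\hat f)$ for which $R_{\hat\jmath}$ is at most twice the infimum of $R_j$ over all survivors. If there is no survivor, set $\hat f=0$. There are only countably many possible candidates, so all these choices can be made measurably.

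**Analysis.** Let $f\in\mathcal F_i$. With probability at least $1-\delta_i/2$, there is a candidate $(i,g)$ with $f\in\mathcal A(i,g)$. Condition on the first half of the data and on the lists, and fix one such candidate. The second half is independent of these. By a union bound, $(i,g)$ survives except with probability at most $\sum_j\delta_j^{-7}e^{-t_{ij}}$.

When it survives, we have $R_{\hat\jmath}\le2R_i$, and the two survivors do not conflict. Hence
$$\|\hat f-f\|_Q\le2(R_{\hat\jmath}+R_i)+R_i\le7R_i.$$
This proves the proposition. ∎

#### 4.1.1 Proof of Lemma 1

Since $\varepsilon(\mathcal F)<2r$, some estimator $T$ based on the full sample has error at most $2r$ with probability at least $3/4$, for every $f\in\mathcal F$ and every noise law.

**Step 1: Reduction to half of the sample.** We build an artificial sample with $n_P$ source slots and $n_Q$ target slots. For each slot, draw an independent coin $b\sim\mathrm{Bernoulli}(1/16)$.

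- If $b=1$, fill the slot with an unused real observation of the same type, and halve its response.
- If $b=0$, draw a fresh covariate from $P$ or $Q$, according to the type, and give it response $0$.

Suppose first that real observations are unlimited. The artificial sample then satisfies Assumption 1, with regression function $f/32\in\mathcal F$ and noise $\{b\xi+(b-\frac1{16})f(X)\}/2$. By Hoeffding's lemma, this noise is conditionally sub-Gaussian with variance parameter at most $(\sigma^2+\sigma^2/4)/4\le\sigma^2$. Thus $32T$, applied to the artificial sample, has error at most $64r$ with probability at least $3/4$.

By Markov's inequality, each of the two types runs out of first-half observations with probability at most $1/8$. If either does, output $0$. We obtain an estimator $T'$, based on the first half, whose error is at most $64r$ with probability at least $1/2$. This holds for every $f\in\mathcal F$ and every noise law.

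**Step 2: Rounding the responses.** For each observation in the first half, set $V_i=\lfloor Y_i/\sigma+U_i\rfloor$, where the $U_i$ are independent and uniform on $[0,1)$. Let $Z_i=(X_i,V_i)$. Then $\mathbf E[V_i\mid X_i]=f(X_i)/\sigma$ and $|V_i|\le|\xi_i|/\sigma+2$.

Let $\pi$ be the symmetric distribution on the integers with $\pi(k)\propto e^{-k^2/4}$. Its normalizing sum is at most $1+2\sqrt\pi<4.6$. The sub-Gaussian tail bound gives
$$\mathbf P(V_i=k\mid X_i)\le2e^{-(|k|-2)_+^2/2}\le2e^2e^{-k^2/4}\le70\,\pi(k).$$
Write $S_i$ for the product of the law of $X_i$ with $\pi$. This distribution is known, and the law of $Z_i$ is at most $70S_i$.

**Step 3: Perturbing the data.** Let $p=1/1120$, so that $70p=1/16$. Independently for each $i$, let $Z_i'=(X_i',V_i')$ equal $Z_i$ with probability $p$, and be a fresh draw from $S_i$ otherwise. The law $\nu_i$ of $Z_i'$ satisfies $\nu_i\le(1+69p)S_i$. Consequently,
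$$\mathrm{Law}(Z_i'\mid Z_i)\ \ge\ (1-p)S_i\ \ge\ \frac{1-p}{1+69p}\,\nu_i\ \ge\ \frac{15}{16}\,\nu_i.\tag{5}$$

The covariate $X_i'$ has the same law as $X_i$. Given $X_i'=x$, the law of $V_i'$ does not depend on $i$, has mean $pf(x)/\sigma$, and is at most $2\pi$. Its tails are therefore bounded by a fixed Gaussian tail. By [19, Proposition 2.5.2 and Lemma 2.6.8], there is a universal $a\in(0,1]$ such that $a(V_i'-pf(x)/\sigma)$ is conditionally sub-Gaussian with variance parameter $1$.

The pairs $(X_i',a\sigma V_i')$ thus satisfy Assumptions 1 and 2, with regression function $apf\in\mathcal F$. Apply $T'$ to them, and divide the result by $ap$. Then replace the result by an element $\tilde f\in D$ within distance $r$. With $C_1=64/(ap)+1$, we obtain
$$\mathbf P\big(\|\tilde f-f\|_Q\le C_1r\big)\ge1/2.$$

**Step 4: The conditional success probability is rarely tiny.** Write $Z=(Z_i)$ and $Z'=(Z_i')$, and define
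$$w(Z')=\mathbf P\big(\|\tilde f-f\|_Q\le C_1r\mid Z'\big),\qquad q(Z)=\mathbf E[w(Z')\mid Z].$$
Then $q(Z)$ is the success probability given $Z$. Also $\mathbf E\sqrt{w(Z')}\ge\mathbf Ew(Z')\ge1/2$.

For $\eta>0$, let $B=\{q(Z)\le\eta\}$. By (5), Lemma 4 in Appendix A applies, and gives
$$\eta\,\mathbf P(B)\ \ge\ \mathbf E\big[\mathbf 1_B\,w(Z')\big]\ \ge\ \mathbf P(B)^3\Big(\mathbf E\sqrt{w(Z')}\Big)^2\ \ge\ \frac{\mathbf P(B)^3}4.$$
Hence $\mathbf P(B)\le2\sqrt\eta$.

Take $\eta=\delta^2/64$. Keeping $Z$ fixed, repeat Step 3 independently $M=\lceil\eta^{-1}\log(4/\delta)\rceil$ times, and let the outputs form the list. All of them fail with probability at most
$$\mathbf P(B)+e^{-M\eta}\le\delta/4+\delta/4.$$
Finally, $M\le\delta^{-7}$ because $\delta\le1/4$. ∎

#### 4.1.2 Proof of Lemma 2

The argument is standard; compare [2, 7]. Let $\nu=\lceil n_P/2\rceil P+\lceil n_Q/2\rceil Q$, so that $\nu\ge n\mu/2$. The closures of $\mathcal A$ and $\mathcal A'$ in $L^2(\nu)$ are convex and weakly compact. They therefore have a closest pair $(f^*,g^*)$, which we may take to be bounded by $\sigma$.

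Put $u=f^*-g^*$ and $\bar f=(f^*+g^*)/2$. Then $\|u\|_\nu^2\ge\sigma^2t/2$. By convexity, $\langle u,f-\bar f\rangle_\nu\ge\|u\|_\nu^2/2$ for all $f\in\mathcal A$. We select $\mathcal A$ when
$$W:=\sum_iu(X_i)\big(Y_i-\bar f(X_i)\big)>0,$$
where the sum runs over the second half.

Let $f\in\mathcal A$ and $\lambda=1/(20\sigma^2)$. By Assumption 2,
$$\mathbf E\big[e^{-\lambda u(X)(Y-\bar f(X))}\mid X\big]\le e^{\zeta(X)},\qquad\zeta:=-\lambda u(f-\bar f)+\tfrac12\lambda^2\sigma^2u^2.$$
Since $|u|$ and $|f-\bar f|$ are at most $2\sigma$, we have $|\zeta|\le2.05\,\lambda\sigma|u|\le1$. Hence
$$e^\zeta\le1+\zeta+\zeta^2\le1-\lambda u(f-\bar f)+5\lambda^2\sigma^2u^2.$$
Taking expectations and multiplying over the observations gives
$$\mathbf P_f(W\le0)\le\exp\Big(-\tfrac\lambda2\|u\|_\nu^2+5\lambda^2\sigma^2\|u\|_\nu^2\Big)=\exp\Big(-\frac{\|u\|_\nu^2}{80\sigma^2}\Big)\le e^{-t/160}.$$
The bound under $\mathcal A'$ is symmetric. ∎

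### 4.2 Proof of Theorem 1

If the difficulty is zero, then (2) shows that every function involved vanishes $Q$-almost everywhere, and $\hat f=0$ suffices. Assume therefore that it is positive.

**Part (a).** Apply Proposition 2 with radii $4\Lambda r_j$ and
$$t_{ij}=10\log\frac1{\delta_i\wedge\delta_j}.$$
Its hypotheses hold by (2). Since $(\delta_i\wedge\delta_j)^{10}\le\delta_i\delta_j^9$, we have
$$\sum_j\delta_j^{-7}e^{-t_{ij}}\le\delta_i\sum_j\delta_j^2\le\delta_i/4.$$
The failure probability on $\mathcal F_i$ is thus at most $\delta_i$.

**Part (b).** Write $\Lambda=\Lambda(\psi)$ and $s_i=2^i\psi(0)$. We apply Proposition 2 to a family indexed by pairs $(i,k)$ of nonnegative integers. The pair $(i,k)$ has class $\mathcal F(s_i)$, radius $r_{ik}=9\Lambda2^ks_i$ and level $\delta_{ik}=8^{-k}/4$. For two indices $(i,k)$ and $(i',k')$, set
$$t=20\,\big(1+|i-i'|+k+k'\big).$$

The condition $\varepsilon(\mathcal F(s_i))\le r_{ik}$ is immediate. To check the condition on the modulus, assume that $\Delta=i'-i\ge0$, and let $\ell=\max\{k',k-\Delta\}$. Then
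$$t\le20(1+2\Delta+2\ell)\le40(1+\Delta)4^\ell\le80\cdot4^\ell\log(es_{i'}/s_i).$$
By (2) and the definition of $\Lambda$,
$$\omega\big(\mathcal F(s_i),\mathcal F(s_{i'});t\big)\le9\Lambda2^\ell s_{i'}=\max\{r_{ik},r_{i'k'}\}.$$

For fixed $(i,k)$, the sum in Proposition 2 is
$$\sum_{i',k'\ge0}(4\cdot8^{k'})^7e^{-20(1+|i-i'|+k+k')}\le10^{-4}e^{-20k}\le\delta_{ik}/2.$$
Thus every $f\in\mathcal F(s_i)$ satisfies
$$\mathbf P_f\big(\|\hat f-f\|_Q>9C_0\Lambda2^ks_i\big)\le8^{-k}/4\qquad\text{for all }k\ge0.$$
Summing over $k$ gives $\mathbf E_f\|\hat f-f\|_Q^2\le3(9C_0\Lambda s_i)^2$. The smallest $i$ with $f\in\mathcal F(s_i)$ satisfies $s_i\le2\psi(f)$, which completes the proof. ∎

### 4.3 Proof of Theorem 2

We use the following form of the two-point argument of [4].

**Lemma 3.** *Let $\delta,\delta'\in(0,1/4]$. Suppose that an estimator has error at most $r$ with probability at least $1-\delta$ on $\mathcal F$, and error at most $r'$ with probability at least $1-\delta'$ on $\mathcal G$. Then*
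$$\omega\Big(\mathcal F,\mathcal G;\tfrac12\log\tfrac1{\delta\wedge\delta'}\Big)\le r+r'.$$

*Proof.* By symmetry, assume that $\delta\le\delta'$. Take $f\in\mathcal F$ and $g\in\mathcal G$ with $\|f-g\|_Q>r+r'$, and let the noise be $\mathsf N(0,\sigma^2)$. The event $\{\|\hat f-f\|_Q>r\}$ has probability at most $\delta$ under $f$, and at least $3/4$ under $g$.

The binary entropy of $1/4$ is less than $0.41\log4$. The data processing inequality therefore gives
$$\frac{n\|f-g\|_\mu^2}{2\sigma^2}=D_{\rm kl}(\mathbf P_g\,\|\,\mathbf P_f)\ge\frac34\log\frac1\delta-0.41\log4>\frac14\log\frac1\delta.$$
So the pair $(f,g)$ violates the constraint in (1) at $t=\frac12\log(1/\delta)$. ∎

**Part (a).** We have $\varepsilon(\mathcal F_j)\le Ar_j$ because $\delta_j\le1/4$. Lemma 3 and (2) bound the second term in $\Lambda$ by $\sqrt2A$.

**Part (b).** Markov's inequality gives $\varepsilon(\mathcal F(s))\le2As$. For $s\le u$, the error exceeds $2Au$ with probability at most $(s/2u)^2$ on $\mathcal F(s)$, and at most $1/4$ on $\mathcal F(u)$. Lemma 3 yields
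$$\omega\big(\mathcal F(s),\mathcal F(u);\log(2u/s)\big)\le4Au.$$
Since $\log(eu/s)\le\frac32\log(2u/s)$, inequality (2) completes the proof. ∎

### 4.4 Proofs of Corollaries 1 and 2

Lemma 3 and (2) imply that
$$\omega\big(\mathcal F,\mathcal F;\log(1/\delta)\big)\le2\sqrt2\,\varepsilon_\delta(\mathcal F)\qquad\text{and}\qquad\omega(\mathcal F,\mathcal F;t)\le3\,\varepsilon(\mathcal F)\sqrt{1\vee t}.\tag{6}$$

**Corollary 1.** The right inequality follows from (6) and $\varepsilon\le\varepsilon_\delta$. If $\varepsilon(\mathcal F)=0$, then (6) shows that $\hat f=0$ is exact.

Otherwise, consider the specification with class $\mathcal F$, levels $\delta_k=2^{-k}$ for $k\ge2$, and radii $\varepsilon(\mathcal F)+\omega(\mathcal F,\mathcal F;k\log2)$. It has $\Lambda\le1$. Theorem 1(a) gives one estimator for all $k$. Rounding $\delta$ down to a power of two and using (2) gives the left inequality.

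By (6), the error of this estimator has a sub-Gaussian tail at scale $C\varepsilon(\mathcal F)$. This bounds its mean-squared error by $C\varepsilon(\mathcal F)^2$. The reverse bound on the minimax risk is Markov's inequality. ∎

**Corollary 2.** Write $\omega_j(t)=\omega(\{0\},\mathcal F_j;t)$. Symmetry and convexity give $\omega(\mathcal F_j,\mathcal F_j;t)\le2\omega_j(t)$. The radii $r_j$ are nondecreasing, and (6) gives $r_0\le4\varepsilon_0$.

For part (a), let $\psi(f)=\min\{r_j:f\in\mathcal F_j\}$. Fix $u\ge s\ge r_0$. Then $\mathcal F(u)=\mathcal F_j$, where $j$ is the largest index with $r_j\le u$. In particular, $\varepsilon(\mathcal F(u))\le u$. Moreover,
$$\log(eu/s)\le\log(e\varepsilon_j/\varepsilon_0)+\log(u/\varepsilon_j).$$
By (2) and (6),
$$\omega\big(\mathcal F(s),\mathcal F(u);\log(eu/s)\big)\le2\sqrt2\,\max\Big\{r_j,\ 3\varepsilon_j\sqrt{1\vee\log(u/\varepsilon_j)}\Big\}\le9u.$$
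Thus $\Lambda(\psi)\le9$, and Theorem 1(b) applies.

For part (b), let $u^2$ be the maximal mean-squared error on $\mathcal F_j$, so that $\varepsilon_j\le2u$. At $f=0$, the error exceeds $2A\varepsilon_j$ with probability at most $(\varepsilon_0/2\varepsilon_j)^2$. On $\mathcal F_j$, it exceeds $2u$ with probability at most $1/4$. Lemma 3 gives $\omega_j(\log(2\varepsilon_j/\varepsilon_0))\le6Au$. By (2), we conclude that $r_j\le2u+8Au\le10Au$. ∎

### 4.5 Proof of Theorem 3

The preceding arguments use the model only through Lemmas 1–3, and use the loss only as a seminorm. Lemma 3 holds with the same proof. It remains to replace Lemmas 1 and 2.

Let $G,G'$ be independent standard Gaussian vectors. The two halves of the data are now $Y_\pm=Y\pm\sigma G$. They are independent, each with law $\mathsf N(\theta,2\sigma^2I_d)$.

For Lemma 2, two convex sets at Euclidean distance at least $\sigma\sqrt t$ are separated by a slab of that width. The corresponding linear test, applied to $Y_-$, has error probabilities at most $e^{-t/16}$.

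For Lemma 1, replace Steps 1–3 by setting $Z=Y_+$ and
$$Z'=\frac{Y_+}{2\sqrt2}+\frac{\sqrt3}2\,\sigma G'\ \sim\ \mathsf N\Big(\frac{\theta}{2\sqrt2},\,\sigma^2I_d\Big).$$
The mean lies in $\mathcal F$, so $2\sqrt2\,T(Z')$ has error at most $4\sqrt2\,r$ with probability at least $3/4$.

After standardization, $Z$ and $Z'$ are Gaussian vectors with correlation $\varrho=1/2$. Borell's inequality [3, 15] states that, for nonnegative $u,w$ and $p,q\in(0,1)$ with $\varrho^2\le(1-p)(1-q)$,
$$\mathbf E[u(Z)w(Z')]\ge\big(\mathbf Eu(Z)^p\big)^{1/p}\big(\mathbf Ew(Z')^q\big)^{1/q}.$$
Taking $p=1/3$ and $q=1/2$ gives the conclusion of Lemma 4. Step 4 is unchanged. ∎

### 4.6 Proofs of Proposition 1 and Corollary 3

**Proposition 1.** The proof of [16, Theorem 1] uses smoothness only to bound the bias by the oscillation at scale $h$. It shows that the Nadaraya-Watson estimator has mean-squared error at most $b^2+(4\sigma^2+\|f\|_\infty^2)\rho_h/n$ on $\mathcal G_{h,b}$. Markov's inequality gives the first bound.

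For the second bound, let $g$ be a difference of two members of $\mathcal G_{h,b}$. For $y\in\mathsf B(x,h)$ we have $g(x)^2\le8b^2+2g(y)^2$. Averaging over $y$ with respect to $\mu$ gives, for $Q$-almost every $x$,
$$g(x)^2\le8b^2+\frac2{\mu(\mathsf B(x,h))}\int_{\mathsf B(x,h)}g^2\,d\mu.$$
Integrate against $Q$ and exchange the integrals. This yields $\|g\|_Q^2\le8b^2+2\rho_h^{\rm loc}\|g\|_\mu^2$, as required. ∎

**Corollary 3.** We may discard bandwidths with $\rho_h=\infty$, and assume that some remain. Define
$$\psi(f)=\min_{h\in H}\max\big\{\mathrm{osc}_f(h),\sqrt{v(h)}\big\}.$$
Since $\rho_h\ge1$, we have $\psi(0)\ge\sigma/\sqrt n$. The sublevel set at height $u$ is $\mathcal G_{h,u}$, where $h$ is the smallest bandwidth with $v(h)\le u^2$. So $\psi$ is a risk profile, and Proposition 1 gives $\varepsilon(\mathcal F(u))^2\le24u^2$.

Put $y=nu^2/\sigma^2$, so that $y\ge\rho_h+\rho_h^{\rm loc}\log(e\rho_h)$. For $\psi(0)\le s\le u$,
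$$\rho_h^{\rm loc}\log(eu/s)\le\rho_h^{\rm loc}\log(ey)\le\rho_h^{\rm loc}\Big(\log(e\rho_h)+\frac y{\rho_h}\Big)\le2y.$$
Proposition 1 now gives $\omega(\mathcal F(s),\mathcal F(u);\log(eu/s))^2\le12u^2$. Hence $\Lambda(\psi)\le5$, and Theorem 1(b) applies. ∎

## 5 Discussion

For convex classes under arbitrary covariate shift, we have shown that estimation with constant probability is the only part of the problem that can require more than a two-point analysis. Once it is understood, the modulus determines the minimax quantiles, the adaptive rates and the attainable risk profiles, all up to universal constants.

The results have limits. They take $\varepsilon(\mathcal F)$ as an input and do not compute it. The estimator uses $P$ and $Q$, and we make no claim about its running time. The noise is assumed sub-Gaussian, whereas the upper bound of [16] needs only a second moment; the tail condition enters our list construction through the rounding step.

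The main open direction concerns nonconvex classes. The proof of Lemma 1 uses only that the class is star-shaped about $0$, so accurate short lists exist for sparse and low-rank models as well. Selecting from such a list requires tests between nonconvex sets, and we do not know what should replace the modulus there.

## A A reverse hypercontractive inequality

Inequalities of the following type are due to Mossel, Oleszkiewicz and Sen [15]. We give a direct proof of the case that we need, valid on arbitrary measurable spaces.

**Lemma 4.** *Let $(Z_i,Z_i')$, $i=1,\dots,m$, be independent pairs with $\mathrm{Law}(Z_i'\mid Z_i)\ge\frac{15}{16}\mathrm{Law}(Z_i')$. Then all bounded nonnegative measurable functions $u,w$ satisfy*
$$\mathbf E[u(Z)w(Z')]\ge\big(\mathbf Eu(Z)^{1/3}\big)^3\big(\mathbf Ew(Z')^{1/2}\big)^2.$$

*Proof.* The case $m=0$ is trivial. Let $m=1$, and let $\nu$ be the law of $Z'$. We may assume that $\mathbf Ew(Z')=1$. Write the conditional law of $Z'$ as $\frac{15}{16}\nu+\frac1{16}K(Z,\cdot)$. Then $K$ is a Markov kernel that maps the law of $Z$ to $\nu$.

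Put $\tau=\int w\,dK(Z,\cdot)$ and $q=\mathbf E[w(Z')\mid Z]=(15+\tau)/16$. We have $\mathbf E\tau=1$, and Jensen's inequality gives $\mathbf E\sqrt\tau\ge\mathbf E\sqrt{w(Z')}$.

The function $\phi(x)=\big(\frac{15+x}{16}\big)^{-1/2}+\sqrt x$ is concave on $[0,\infty)$. Indeed, since $\big(\frac{15+x}{16}\big)^{5/2}\ge\frac{15}{16}\big(\frac x{16}\big)^{3/2}$,
$$\phi''(x)=\frac3{1024}\Big(\frac{15+x}{16}\Big)^{-5/2}-\frac14x^{-3/2}\le\Big(\frac15-\frac14\Big)x^{-3/2}<0.$$
Therefore $\mathbf E\phi(\tau)\le\phi(1)=2$, and so
$$\mathbf Eq^{-1/2}\le2-\mathbf E\sqrt{w(Z')}\le\frac1{\mathbf E\sqrt{w(Z')}}.$$
Hölder's inequality gives $\mathbf Eu^{1/3}\le(\mathbf E[uq])^{1/3}(\mathbf Eq^{-1/2})^{2/3}$. Since $\mathbf E[uq]=\mathbf E[u(Z)w(Z')]$, the case $m=1$ follows.

For general $m$, condition on $(Z_1,Z_1')$ and apply the induction hypothesis to the other coordinates. This bounds the left side below by $\mathbf E[u_1(Z_1)w_1(Z_1')]$, where
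$$u_1(z)=\big(\mathbf Eu(z,Z_2,\dots,Z_m)^{1/3}\big)^3,\qquad w_1(z')=\big(\mathbf Ew(z',Z_2',\dots,Z_m')^{1/2}\big)^2.$$
The case $m=1$ then completes the proof. ∎
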